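\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GG}{{\mathcal G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Breakdown in energy-transport models]{Finite-time breakdown of the
temperature in energy-transport models for semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy-transport model of Chen et al., including Joule heating, energy
relaxation, and the Poisson equation, is shown to have no global strong solution
in general. A bounded time-independent doping profile is constructed for which the
electron temperature, initially equal to the lattice temperature, reaches zero in
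finite time. The boundary data are constant, the rate of breakdown is determined,
and the phenomenon is stable under small perturbations of the initial data. The
mechanism is a cascade of evaporative cooling in a sequence of shrinking potential
wells. The proof is based on a scalar equation for the temperature shifted by one
third of the potential, a reflection argument at steep potential steps, and a
sharp-interface limit. Global strong solutions are also ruled out for degenerate
models close to the Chen model, with doping profiles in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

We ask whether the temperature stays positive in the energy-transport equations
\begin{equation}\label{1.eq}
\begin{aligned}
 & n_t=J_x,\quad E_t=S_x-\tfrac23JV_x+\frac{n-E}{\tau},\quad \lambda^2V_{xx}=n-D(x),\\
 & J=(n\theta^{a})_x-n\theta^{a-1}V_x,\quad
   S=\kappa\big((n\theta^{1+a})_x-n\theta^{a}V_x\big)
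\end{aligned}
\end{equation}
for $x\in(0,\ell)$, $t>0$, where $E=n\theta$, $a=\frac12-\beta$, and
$\kappa=\frac23(2-\beta)$. The unknowns are the electron density $n$, the electron
temperature $\theta$, and the electric potential $V$. The data are the doping
profile $D$, the relaxation time $\tau>0$, and the Debye length $\lambda>0$; the
lattice temperature equals one. The system is a diffusion limit of the
semiconductor Boltzmann equation \cite{BeDe96,Jue09}, and $\beta$ describes the
scattering rate. The value $\beta=\frac12$ gives the Chen model \cite{CKRSD92}, and
$\beta=0$ gives the fluxes of the Lyumkis model \cite{LPSV92}. One end of the
device is insulated and the other one is a contact:
\begin{align}
 & J=S=V_x=0\ \mbox{ at }x=0,\qquad n=n_D,\ \theta=1,\ V=V_D\ \mbox{ at }x=\ell,
 \label{1.bc}\\
 & n(\cdot,0)=n_0,\quad \theta(\cdot,0)=\theta_0. \label{1.ic}
\end{align}

The system is symmetric in the entropy variables
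\begin{equation}\label{1.W}
  W=\Big(\log\frac{n}{\theta^{3/2}}-\frac V\theta,\ -\frac1\theta\Big).
\end{equation}
These variables and the drift term are singular at $\theta=0$, and the Onsager
matrix degenerates there. The entropy does not exclude this value, since it is
weighted by the density.

A lower bound for $\theta$ has been the missing estimate in the large-data theory.
Degond, G\'enieys, and J\"ungel \cite{DGJ97} obtained global weak solutions for
uniformly positive definite Onsager matrices. For physical coefficients, global
smooth solutions were found near equilibrium \cite{ChHs03,CHL04}. Large data were
treated with a simplified temperature equation \cite{JPR13} and with an additional
heat conduction in the absence of fields \cite{FJSZ20}. The closest work is that
of Zamponi and J\"ungel \cite{ZaJu15}. They constructed global weak solutions
without electric field for $-\frac12\le\beta<\frac12$. Their temperature is only
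nonnegative, and they pointed to the drift term as the obstacle to including the
field. The recent equilibration result \cite{Kni25} for related systems assumes a
lower bound for the temperature. No such difficulty arises in the isothermal
drift-diffusion model \cite{GaGr86}. Singularities are known for specially
constructed parabolic systems \cite{StJo95}, but we are not aware of an example
for \eqref{1.eq}.

We show that the missing estimate is false for the Chen model. Fix $3<p<\infty$.
A {\em strong solution} on $[0,T)$ is a solution such that
$n,E\in W^{2,1}_p((0,\ell)\times(0,T'))$ for all $T'<T$ and $n,\theta>0$ in
$[0,\ell]\times[0,T)$. If $\beta=\frac12$ and $D$ is bounded, the system for
$(n,E)$ is semilinear, with linear growth in the gradients. Positive compatible
data in $W^{2,\infty}$ then yield a unique maximal strong solution. It can be
continued as long as $(n,E)$ stays in a compact subset of $(0,\infty)^2$.

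\begin{theorem}[Finite-time breakdown]\label{thm}
Let $\beta=\frac12$, let $\ell,\tau,\lambda,n_D,N>0$, and let $V_D\in\R$. There
exist $D\in L^\infty(0,\ell)\cap C^\infty((0,\ell])$ and a positive function
$n_0\in W^{2,\infty}(0,\ell)$, both equal to $n_D$ near $x=\ell$, with the
following property. The maximal strong solution to \eqref{1.eq}--\eqref{1.ic}
with $\theta_0=1$ has a finite existence time $T^*$, and for some $C>0$,
\begin{equation}\label{1.rate}
 C^{-1}(x^2+T^*-t)\le\theta(x,t)\le C(x^2+T^*-t),\qquad
 n(x,t)\le C(x^2+T^*-t)^N
\end{equation}
in $[0,\ell]\times[0,T^*)$. With the same doping profile, the conclusion holds for
all compatible initial data in $W^{2,\infty}$ that are sufficiently close to
$(n_0,1)$ in $C^1$.
\end{theorem}

Thus the density and the energy stay bounded, while $\theta(0,t)\to0$. The entropy
variable $-1/\theta$ does not belong to $L^2(0,T^*;H^1)$, which is the class used
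in \cite{DGJ97}. The boundary plays no role in the singularity: even reflection
gives a device with two ohmic contacts at equal voltage and a cold point in its
interior. Planar solutions in cylinders with insulated sides give examples in
every dimension.

The proof starts from an identity. If $\beta=\frac12$, $V$ does not depend on
time, and the relaxation is neglected, then
\begin{equation}\label{1.key}
 \Big(\pa_t-\pa_x^2-\Big(\frac{2n_x}{n}-\frac{V_x}{\theta}\Big)\pa_x\Big)
 \Big(\theta-\frac V3\Big)=\frac{V_{xx}}{3}+\frac{V_x^2}{3\theta}.
\end{equation}
The density gradient has disappeared from the right-hand side. Hence, a harmonic
well with $V_{xx}=-3$ cools at a rate close to one, whatever its size, provided
that its electrons can escape and no heat returns.

We arrange such wells, of widths $\eps^j$, in a staircase which ascends to $x=0$.
Neighboring wells are separated by steep steps. At first, a well is in equilibrium
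with the larger one below it and takes over its temperature. As this temperature
falls, the Boltzmann factor of the step collapses. The smaller well then loses
thermal contact, starts to evaporate, and drives the next one. The stages last for
times of order $\eps^{2j}$, which are summable.

Two difficulties have to be overcome. First, all wells cool at almost the same
rate, and a large well must not become too cold before the cascade is complete.
The last term in \eqref{1.key} delays it by a logarithmically large amount, which
is just enough. Second, infinitely many wells are still hot at any given time, and
they act back on the larger ones. We control them by reflecting the solution at
the steps and by a Liouville argument.

Evaporative cooling of electrons is a known effect in heterostructures
\cite{ShBo97,YBYNH19}. The idea of producing a singularity with a device that
triggers a smaller copy of itself is borrowed from Tao \cite{Tao16}. The use of
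scaling and Liouville theorems for regularity estimates is classical \cite{Sim97}.

The construction is perturbative in $\beta$ as well. It therefore reaches into the
degenerate range considered in \cite{ZaJu15}.

\begin{corollary}[Degenerate models]\label{coro}
Let $3<p<\infty$, $\ell,\tau,\lambda,n_D>0$, and $V_D\in\R$. There exists
$\beta_0<\frac12$ such that for every $\beta\in(\beta_0,\frac12)$, there are
$D\in L^p(0,\ell)$ and a positive $n_0\in W^{2,p}(0,\ell)$, compatible with
\eqref{1.bc}, for which \eqref{1.eq}--\eqref{1.ic} with $\theta_0=1$ has no strong
solution on $[0,\infty)$.
\end{corollary}

Our doping profiles are large, change sign, and oscillate near one point. They
show that global strong solvability fails under the usual hypothesis
$D\in L^\infty$. We do not decide the question for smooth profiles, for the
Lyumkis model, or for the field-free system. The results do not conflict with the
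existence of global weak solutions that allow for vacuum and zero temperature.

Section \ref{sec.sharp} analyzes a limit problem in which the steps are jumps of
the potential. Theorem \ref{thm} and Corollary \ref{coro} are deduced in Section
\ref{sec.proof}. We use the standard H\"older and Schauder estimates for scalar
parabolic equations in divergence form \cite{LSU68,Lie96} and the Harnack
inequality \cite{ArSe67}.

\section{The cooling cascade for sharp interfaces}\label{sec.sharp}

In this section, $\beta=\frac12$, the potential is given, and there is no
relaxation term. The constants $c,C>0$, including those implicit in $\asymp$, do
not depend on the small parameter $\eps$.

{\em Step 1: Setting.} We define
\begin{gather*}
 K=\eps^{-6},\quad H=100K^2,\quad B=\eps^{-9/4},\quad \omega=\eps^{1/4},\\
 M=|\log\eps|^{1/2},\quad A=M^{1/2},\quad \eta=e^{-1/\eps}.
\end{gather*}
A quantity is {\em negligible} if it is $O(\eta^c)$. It remains so after
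multiplication by a power of $K$.

Let $x_j=\eps^j/(1-\eps)$ and $h_j=H\eps^{2j}$. The {\em cell} $I_j=(x_{j+1},x_j)$
has length $\eps^j$. On $I_j$, we set
$$
 V^0(x)=\sum_{k>j}\big(h_k-\tfrac32\eps^{2k}\big)-\tfrac32(x-x_{j+1})^2 .
$$
Thus $V^0$ jumps by $h_j$ at $x_j$, and $V^0/h_{j+1}$ is close to one on $I_j$. In
the {\em infinite chain}, $j\in\Z$. In the {\em finite chain}, $j\ge0$, and $V^0$
is constant on $I_{-1}=(x_0,\infty)$, with the jump $h_0$ at $x_0$.

A {\em sharp solution} with potential $V=V^0$ is given by continuous functions
$\mu$ and $\theta>0$ on $(0,\infty)\times(-\infty,t^*]$ and by
$n=\exp(\mu+V/\theta)$. We require that $n_x$ and $E_x$ are continuous up to the
ends of each cell, that $J$ and $S-\frac23VJ$ are continuous across the
interfaces, and that
\begin{equation}\label{2.bal}
 \pa_t\int_0^xn\,dx'=J,\qquad
 \pa_t\int_0^x\big(E-\tfrac23nV\big)dx'=S-\tfrac23VJ .
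\end{equation}
At an interface of height $h$, this means that $\theta$ is continuous and
\begin{equation}\label{2.tr}
 n_+=n_-e^{h/\theta},\quad J_+=J_-,\quad S_+=S_-+\tfrac23hJ .
\end{equation}
In the finite chain, \eqref{2.bal} is imposed for $t>0$, and for $t\le0$ we set
\begin{equation}\label{2.init}
 \theta=2K,\qquad e^\mu=c_1\chi+c_2(1-\chi).
\end{equation}
Here $\chi$ is a fixed smooth cut-off function, equal to one for $x\le x_1+0.7$
and to zero for $x\ge x_1+0.8$. The constants are chosen such that
$n(x_1+)=e^{-K}$ and $n=1$ on $I_{-1}$. These data are an equilibrium outside the
support of $\chi'$. Hence local estimates may use negative times; only in the
middle of $I_0$ does a smooth source of size $O(e^{-K})$ appear.

We abbreviate
$$
 G=\frac{V_x}{\theta},\quad Z=\frac{n_x}{n}-G,\quad \Theta=\frac{\theta_x}{\theta},
 \quad m=1+\frac{h_{j+1}}{\theta}\ \mbox{ on }I_j,\quad \GG=x(|Z|+m|\Theta|).
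$$
The switching times are defined by
\begin{equation}\label{2.times}
 t_{j+1}=T_j-K\eps^{2j},\qquad T_{j+1}=t_{j+1}+\theta(x_{j+1},t_{j+1}),
\end{equation}
as long as they do not exceed $t^*$. In the finite chain, $t_0=0$ and $T_0=2K$. In
the infinite chain, we assume that such numbers are given, with $t_j\to-\infty$ as
$j\to-\infty$. Cell $j$ is {\em active} for $t\ge t_j$, and $[t_j,t_{j+1}]$ is
{\em epoch} $j$.

In the {\em units of cell $j$}, the space variable is
$y=(x-x_{j+1})/\eps^j\in[0,1]$, and $t$, $\theta$, $V$ are divided by $\eps^{2j}$.
We write
\begin{gather*}
 \sigma=T_j-t,\quad \xi=\theta+t+\tfrac12y^2,\quad
 \phi=\cos\frac{\pi y}2,\quad \langle u\rangle=2\int_0^1u\phi\,dy,\\
 \nu=\langle n\rangle,\quad b=n(1-,t),
\end{gather*}
and add the index $j$ when needed. With $\PP u=u_t-(u_y-Gu)_y$, $G=-3y/\theta$,
and $f=3y^2/\theta$, identity \eqref{1.key} gives
\begin{equation}\label{2.cell}
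 \PP n=0,\qquad \PP(n\xi)=nf,\qquad \xi_t-\xi_{yy}-(2Z+G)\xi_y=f .
\end{equation}

We consider the following conditions at time $t$. The first three are imposed on
every active cell $j$, in its units.
\begin{itemize}
\item[(H1)] $M\le\theta\le K^2$ on $I_j$, and
 $|\theta-\sigma|\le B(1+\sigma^2/K^2)$ for $y\le\frac12$.
\item[(H2)] $n\le A\nu(t)$ on $I_j\times[t-1,t]$, and
 $n\le\eta\nu(t)$ on $I_{j+1}\times[t-1,t]$.
\item[(H3)] $b\le\eta\nu$ if $\sigma\le2K$.
\item[(H4)] In epoch $j$, $\GG\le\omega$ on $(0,x_{j+1})$.
\item[(H5)] In the finite chain, $|n-1|+|\theta/(2K)-1|\le\frac1{10}$ on $I_{-1}$,
 and $n\le\eta$ on $I_0$.
\end{itemize}
They hold {\em with factor} $\varkappa<1$ if the upper bounds can be multiplied,
and the lower bound $M$ can be divided, by $\varkappa$.

\begin{proposition}[Improvement of the bounds]\label{prop.sharp}
Let $\eps$ be sufficiently small. If a sharp solution satisfies {\rm(H1)--(H5)}
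for $t<t^*$, then it satisfies them with factor $\frac12$ at $t=t^*$. Moreover,
$x(|Z|+|\Theta|)\le L_0$ at $t=t^*$, where $L_0\ge1$ depends only on $\eps$ and the
weight $x$ is replaced by one on $I_{-1}$.
\end{proposition}

The proof occupies Steps 2--8. Condition (H1) at $y=0$, $t=t_{j+1}$ gives
\begin{equation}\label{2.T}
 |T_{j+1}-T_j|\le2B\eps^{2j}.
\end{equation}
Consequently, $\sigma\ge-3B$ in every active cell, and $\theta\le2K\eps^{-2}$ for
$y\le\frac12$. If the cell has a predecessor $j-1$ in the chain of wells, then
$\sigma(t_j)=(1+o(1))K\eps^{-2}$.

{\em Step 2: Local estimates.} The first lemma uses the fact that the diffusivities
on both sides of an interface are equal.

\begin{lemma}[Regularity at an interface]\label{lem.reg}
Let $\Lambda\ge2$. Consider a solution in $(-1,1)\times(-1,0]$ with one interface
of height $h\in[0,\Lambda]$ at $x=0$. Assume that $V$ is quadratic on each side,
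$|V_x|+|V_{xx}|\le\Lambda$, $n\le1$, and $\Lambda^{-1}\le\theta\le\Lambda$. Then
the $C^{3/2,3/4}$ norm of $U=(n,E)$ on each half of
$[-\frac12,\frac12]\times[-\frac14,0]$ is at most $\Lambda^C$.
\end{lemma}

\begin{proof}
On each side, $U_t=(U_x-\mathbf f)_x+\mathbf g$, where
$$
 \mathbf f=nV_x\big(\theta^{-1},\tfrac53\big),\qquad
 \mathbf g=\big(0,\tfrac23n(V_{xx}+V_x^2/\theta)\big).
$$
These functions are bounded and Lipschitz continuous in $(x,U)$, with constants
$\Lambda^C$. Set $R(n,E)=(n,E+\frac23hn)$ and $\Sigma(x,t)=U(x,t)+RU(-x,t)$ for
$x>0$. Then $\Sigma$ solves an equation of the same form. By \eqref{2.tr},
$\Sigma_x(0,t)$ is a Lipschitz function of $U(0\pm,t)$. Moreover, at $x=0$,
$$
 \Sigma_1=n_+(1+e^{-h/\theta}),\qquad
 \frac{\Sigma_2}{\Sigma_1}=\theta+\frac{2h}{3(1+e^{h/\theta})}.
$$
The last expression has $\theta$-derivative at least one. Hence $U(0\pm,t)$ are
Lipschitz functions of $\Sigma(0,t)$, with constants $\Lambda^C$.

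The estimate for the Neumann problem with bounded data gives
$\Sigma\in C^{1/2,1/4}$. Thus $U(0\pm,\cdot)\in C^{1/4}$, and the estimate for the
Dirichlet problem gives $U\in C^{1/2,1/4}$. Now $\mathbf f$ and the Neumann data
are H\"older continuous. We repeat both steps with the Schauder estimates.
\end{proof}

Let $e^{t\Delta}$ be the heat semigroup on $(0,1)$ with a Neumann condition at
$y=0$ and a Dirichlet condition at $y=1$. We write $\|\cdot\|$ for the supremum
norm. The eigenfunction expansion and $|\cos((2k+1)\pi y/2)|\le(2k+1)\phi$ show
that
\begin{equation}\label{2.gap}
 \big|e^\Delta u-e^{-\pi^2/4}\langle u\rangle\phi\big|
 \le10^{-8}\langle|u|\rangle\phi .
\end{equation}

\begin{lemma}[Linear estimates]\label{lem.lin}
Let $|G|\le g$ with $g$ small, and let $\PP u=F_1$, $u(1,t)=F_2$, and
$(u_y-Gu)(0,t)=F_3$. Then, for $0\le t-s\le1$,
\begin{itemize}
\item[(i)] $\big|\frac{d}{dt}\langle u\rangle+\frac{\pi^2}4\langle u\rangle
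 -\langle F_1\rangle-\pi F_2\big|\le C(g\|u\|+|F_3|)$;
\item[(ii)] $\|u(t)-e^{(t-s)\Delta}u(s)\|\le
 C\big(g\|u(s)\|+\sup(|F_1|+|F_2|+|F_3|)\big)$;
\item[(iii)] $u(s+1)\ge e^\Delta u(s)-C(g\|u(s)\|+\sup|F_3|)\phi$
 if $F_1,F_2\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by testing with $\phi$. For $t\le1$, the method of images shows
that the heat kernel $\Gamma(t;y,z)$ satisfies
$\int|\Gamma_z|dz+\Gamma(t;y,0)\le Ct^{-1/2}$ and
$$
 \int_0^1\big(|\Gamma_z|\phi(z)+\Gamma\big)dz+\Gamma(t;y,0)\le Ct^{-1/2}\phi(y).
$$
Duhamel's formula and the first bound give (ii). For (iii), the comparison
principle allows us to assume that $F_1=F_2=0$. The second bound and Duhamel's
formula give $|u(t)|\le C(t-s)^{-1/2}(\|u(s)\|+\sup|F_3|)\phi$. Inserting this
into the formula once more proves (iii).
\end{proof}

{\em Step 3: The inactive cells.} In this step, we allow for the potential
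$V=\iota V^0$ with $\iota\in\{0,1\}$, and $m=1+\iota h_{j+1}/\theta$. Assume that
\begin{equation}\label{2.core}
 \GG\le\omega,\quad \iota x^2m\le\omega^2\theta
 \qquad\mbox{in }(0,r)\times[t-r^2,t].
\end{equation}
We claim that for $x\le r$ and $s\in[t-r^2,t]$,
\begin{equation}\label{2.osc}
 \Big|\log\frac{n(x,t)}{n(x,s)}\Big|+\Big|\log\frac{\theta(x,t)}{\theta(x,s)}\Big|
 +V(x)\Big|\frac1{\theta(x,t)}-\frac1{\theta(x,s)}\Big|
 \le C\omega\Big(1+\log\frac rx\Big).
\end{equation}
Indeed, inside a cell,
$$
 \pa_t\log n=Z_x+(Z+G)Z,\qquad
 \pa_t\log\theta=\Theta_x+(\Theta+2Z+G)\Theta-\tfrac23GZ,
$$
and $xm|G|\le3\omega^2$. We average these equations against a cut-off function on
a subinterval of $(r/4,r)$ of length $r/4$ without interfaces. The time increments
of $\log n$ and $\log\theta$ there are $O(\omega)$ and $O(\omega/m)$, respectively.
We have $\mu_x=Z+V\Theta/\theta$, so
$|\mu_x|+|\Theta|+V|(1/\theta)_x|\le C\omega/x$. Since $V(x)\le2V(x')$ for
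$x\le x'$, integration in $x$ proves \eqref{2.osc}.

\begin{lemma}[Gradient improvement]\label{lem.core}
Let $\eps$ be sufficiently small. If \eqref{2.core} holds with
$r=\eps^{-1/4}x^*$, then $\GG(x^*,t)\le\omega/2$.
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence $\eps\to0$. We may rescale
parabolically, multiply $n$ by a constant, and multiply $\theta$ and $V$ by a
common constant. Consecutive interfaces differ by the factor $\eps$. So, along a
subsequence, we can assume that $t=0$, that $x^*$ converges in $(0,\infty)$, that
one interface lies at $x=1$, and that all others tend to zero or infinity. If no
interface stays near $x^*$, or if $\iota=0$, we insert one of height zero.

Normalize $n(1+,0)=\theta(1,0)=1$. Let $h$ be the height of the interface and
$m_\pm=m(1\pm,0)$. Either $m_+=1+h$ and $m_-=1+\eps^2h$, or $h=0$ and $m_+=m_-$.
With $\bar n_+=1$ and $\bar n_-=e^{-h}$, define on the two adjacent cells
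$$
 w=\frac{(n-\bar n_\pm,\ m_\pm(E-n))}{\omega\bar n_\pm},\qquad
 \mathbf F=\frac{(J,\ m_\pm(S-J))}{\omega\bar n_\pm}.
$$
By \eqref{2.core} and \eqref{2.osc}, on compact sets and for small $\eps$,
$$
 |w|\le C\big(1+|\log x|+\log(1+|t|)\big),\quad |w_x|\le\frac Cx,\quad
 w_t-w_{xx}=O(\omega).
$$
Also, $\mathbf F-w_x$ is $O(\omega)$ and depends Lipschitz continuously on $w$.
Conditions \eqref{2.tr} read $\mathbf F_+=P_\eps\mathbf F_-$ and
$w_-=\Phi_\eps(w_+)$. Along a subsequence, $P_\eps\to P$, and $\Phi_\eps$
converges in $C^1_{\rm loc}$ to a linear map $Q$, where
$$
 P_\eps=e^{-h}\begin{pmatrix}1&0\\ \frac23hm_+&m_+/m_-\end{pmatrix},\qquad
 Q=\lim\begin{pmatrix}1&h/m_+\\0&m_-/m_+\end{pmatrix}.
$$
If $h\to\infty$, then $P=0$. If $h$ converges, we multiply $w_2$ by
$\sqrt{3/2}/m_\pm$ (by one for an inserted interface). In these variables,
$P=e^{-h}Q^\top$ and $Q$ is invertible. In both cases, $I+PQ$ is invertible.

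We argue as in Lemma \ref{lem.reg}. The function $w(1+x)+P_\eps w(1-x)$ has
uniformly H\"older continuous Neumann data at $x=0$, so its trace is bounded in
$C^{3/4}$. This trace equals $w_++P_\eps\Phi_\eps(w_+)$, a uniformly bi-Lipschitz
function of $w_+$. Hence $w$ is bounded in $C^{3/2,3/4}_{\rm loc}$ on both sides of
the interface. A subsequence of $(w,w_x)$ converges locally uniformly. The limit
solves the heat equation for $x\neq1$, with $w_-=Qw_+$ and $(w_x)_+=P(w_x)_-$.

Next, we identify the condition at $x=0$. By \eqref{2.bal}, for fixed $x<1$,
$$
 \mathbf F(x,t)=\pa_t\int_0^x\frac{1}{\omega\bar n_-}
 \Big(n,\ m_-\big(E-n+\tfrac23n(V(x)-V(x'))\big)\Big)dx'.
$$
In the cell adjacent to $x=1$, the time increments of the integrand are those of
$w$, up to $O(\omega)$. In the deeper cells, whose total length tends to zero,
$$
 n\le C\bar n_-e^{-m_-/2}(x')^{-1/8},\quad \theta\le C(x')^{-1/8},\quad
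 |V(x)-V(x')|\le Cm_- .
$$
By \eqref{2.osc}, the increments there are at most $C(x')^{-1/4}(1+|\log x'|)$ on
bounded time intervals. The limit therefore satisfies $w_x=\pa_t\int_0^xw\,dx'$.
Its even extension solves the heat equation across $x=0$ and is smooth there.

The limit is an ancient solution of logarithmic growth. If $P=0$, it is constant
for $x>1$, and then also for $x<1$. Otherwise, replace $w$ by $Q^{-1}w$ for
$|x|<1$ and diagonalize $Q^\top Q$. Each component then solves
$\alpha u_t=(\alpha u_x)_x$ on $\R$ with a positive step function $\alpha(x)$. It
is constant by the De Giorgi--Nash estimate. In all cases $w_x\to0$, and so
$\GG(x^*,0)/\omega\to0$. This is a contradiction.
\end{proof}

{\em Step 4: Activation and insulation of a cell.} We return to the proof of
Proposition \ref{prop.sharp}. In epoch $j$, (H1) and (H4) give
$\theta\ge\frac12K\eps^{2j}(x/x_{j+1})^\omega$ on $(0,x_{j+1})$. Since
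$h_{k+1}\le Hx^2$ on $I_k$, it follows that $x^2m\le C\eps^4\theta$. Thus
\eqref{2.core} holds in this region.

From now on, we use the units of cell $j$. If it has a predecessor, we apply
\eqref{2.osc} and (H4) in epoch $j-1$. On $I_j\times[t_j-2,t_j]$, the oscillations
of $\log n$ and of $h_{j+1}/\theta$ are at most $C\omega|\log\eps|$. Hence, on this
set,
\begin{equation}\label{2.act}
 n\asymp\nu(t_j),\qquad |\theta-\sigma|\le\eps^{-6}.
\end{equation}
On the same time interval and throughout epoch $j$, we have
$h_{j+1}/\theta\ge50\eps^{-2}$ at $y=0$. By \eqref{2.tr} and (H4),
\begin{equation}\label{2.next}
 n\le e^{-1/\eps^2}\nu\quad\mbox{on }I_{j+1}.
\end{equation}
In particular, (H1) and (H2) hold with factor $\frac12$ at the moment when they
come into force. For the first cell of the finite chain, this follows from
\eqref{2.init}.

By (H2) and Lemma \ref{lem.reg}, the $C^{3/2,3/4}$ norm of $(n,E)$ on both sides of
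$x_{j+1}$ is at most $K^C\nu$. On $I_{j+1}$, the supremum norm is at most
$K^C\eta\nu$. We interpolate on this side and use \eqref{2.tr}. This shows that
\begin{equation}\label{2.ins}
 J/\nu\mbox{ and }S/\nu\mbox{ are negligible at }y=0,
\end{equation}
also in the $C^{1/8}$ norm in time. The fluxes at $y=0$ of all functions
$n(\xi-\mbox{const.})$ used below are then negligible relative to $\nu$. Since
$|G|\le3/M$ and $A/M\to0$, Lemma \ref{lem.lin}(i) yields
\begin{equation}\label{2.nu}
 -3\nu\le\dot\nu-\pi b\le-2\nu .
\end{equation}

{\em Step 5: Evaporation.} Let $\sigma\le2K$. By (H3) and \eqref{2.nu},
$-3\nu\le\dot\nu\le-\nu$. For $\sigma\le2K-1$, Lemma \ref{lem.lin}(ii) and
\eqref{2.gap} give
\begin{equation}\label{2.shape}
 |n/\nu-\phi|\le\tfrac1{10}.
\end{equation}
We introduce
$$
 \bar\xi=\frac{\langle n\xi\rangle}{\nu},\qquad \bar\theta=\bar\xi-t\ge M,\qquad
 q=\frac{\|n(\xi-\bar\xi)\|}{\nu}.
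$$
Fix a time $s$ with $\sigma(s)\le2K-1$, and set $u=n(\xi-\bar\xi(s))$ on $[s,s+1]$.
Then $\langle u(s)\rangle=0$, $\PP u=nf$, and both boundary data are negligible
relative to $\nu$. Lemma \ref{lem.lin}(ii) gives $\|u\|\le C(q(s)+1)\nu$. Since
$n(\theta-\bar\theta(s))=u-n(\frac12y^2+t-s)$ and $\theta\ge M$,
$$
 \Big|\frac n\theta-\frac n{\bar\theta(s)}\Big|
 \le\frac{C(q(s)+1)\nu}{M\bar\theta(s)}.
$$
We insert this bound into the source $nf=3y^2n/\theta$. Lemma \ref{lem.lin},
\eqref{2.gap}, and \eqref{2.shape} lead to
\begin{gather}
 q(s+1)\le\frac{q(s)}{10}+\frac{C}{\bar\theta(s)},\qquad
 \sup_{[s,s+1]}q\le Cq(s)+\frac{C}{\bar\theta(s)},\label{2.q}\\
 \frac{c}{\bar\theta}-\frac{Cq}{M}\le\frac{d\bar\xi}{dt}
 \le\frac{C}{\bar\theta}+\frac{Cq}{M}.\label{2.xi}
\end{gather}
Initially, $q\le K^3$. Thus $q\le C/M$ for $\sigma\le7K/4$, and $\bar\theta$ is
decreasing there. Iterating \eqref{2.q} again, we obtain $q\le C/\bar\theta$ for
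$\sigma\le3K/2$. In this range,
\begin{equation}\label{2.evap}
 \frac{d\bar\xi}{dt}\asymp\frac1{\bar\theta},\qquad
 -1\le\frac{d\bar\theta}{dt}\le-\frac12,\qquad
 |\xi-\bar\xi|\le\frac{C}{\bar\theta}\ \mbox{ for }y\le\tfrac12,
\end{equation}
and consequently,
\begin{equation}\label{2.lag}
 \bar\xi(t)-\bar\xi(s)\asymp\log\frac{\bar\theta(s)}{\bar\theta(t)}
 \quad\mbox{for }s<t .
\end{equation}
This is the logarithmic delay mentioned in the introduction.

The first cell of the finite chain evaporates from the start. Lemma
\ref{lem.lin}(ii) gives $n\le C\nu$, $n\ge c\nu$ for $y\le\frac12$, and
$\|n(\xi-T_0)\|\le C\nu$ for $t\le1$. Then \eqref{2.q}--\eqref{2.xi} imply that
$q\le C(e^{-t}+1/\bar\theta)$. Hence $|\xi-T_0|\le C\log K$ for $y\le\frac12$ and
all times.

{\em Step 6: Thermal contact and decoupling.} Let cell $j$ have a predecessor. For
$t\ge t_j$, the predecessor satisfies \eqref{2.evap}. We express this in the units
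of cell $j$. With $X=\eps^{-2}\bar\xi_{j-1}$ and $\vartheta=\theta(1,t)$, the
function $X-t$ is decreasing, and
\begin{equation}\label{2.in}
 |\vartheta+t-X|\le\frac{C\eps^{-4}}{\vartheta}\le\eps^{-2},\quad
 0\le\dot X\le\frac{C\eps^{-2}}{\vartheta},\quad
 |\vartheta-\sigma|\le C\eps^{-2}\log K .
\end{equation}
Moreover, $b\asymp\nu_{j-1}e^{-H/\vartheta}$, where $\nu_{j-1}$ decreases at a rate
of at most $3\eps^2$. For $\sigma\ge3K/2$, we have
$H\eps^{-4}/\vartheta^3\le C\eps^2$. Therefore, in this range, $b$ is comparable to
the decreasing function $\nu_{j-1}e^{-H/(X-t)}$. Together with \eqref{2.act} and
\eqref{2.nu}, this gives $\nu\ge cb$ for $\sigma\ge3K/2$. Lemma \ref{lem.lin} and
\eqref{2.shape} now show that for all $t\ge t_j$,
\begin{equation}\label{2.dens}
 n\le C\nu\ \mbox{ on }[0,1],\qquad n\ge c\nu\ \mbox{ on }[0,\tfrac12].
\end{equation}
(For the lower bound during the first unit of time, we replace $b$ by zero and use
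part (ii).)

Let $\sigma(s)=4K$ and $\sigma(t)\le2K$. Then $t-s\le5K$,
$H/\vartheta(s)\le26K$, and $H/\vartheta(t)\ge49K$. Hence
$$
 b(t)\le Ce^{-23K}b(s),\qquad \nu(t)\ge ce^{-15K}b(s).
$$
This proves (H3) with factor $\frac12$. For the first cell of the finite chain, we
use instead $b\le2e^{-33K}$, which follows from (H5), and $\nu\ge ce^{-10K}$.

We record two comparison principles, which hold in every active cell. First, by
Lemma \ref{lem.lin}(iii), \eqref{2.gap}, and \eqref{2.dens}:
\begin{itemize}
\item[($*$)] Let $u$ have a nonnegative source and Dirichlet datum and a negligible
flux on $[s,s+1]$. If $\|u(s)-\alpha n(s)\|\le C\nu$ and $\alpha$ exceeds a
constant depending only on $C$, then $u(s+1)\ge0$.
\end{itemize}
Second, the maximum principle for $\xi$ in \eqref{2.cell} gives
\begin{equation}\label{2.max}
 \min\xi-1\le\xi(y,t)\le\max\xi+1+\int_s^t\frac{3\,dt'}{\min_y\theta},
\end{equation}
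where the extrema of $\xi$ are taken over
$([0,1]\times\{s\})\cup(\{1\}\times[s,t])$. Indeed, $\xi_y(0,t)$ is negligible by
\eqref{2.ins}, and the drift is at most $K^C$ on $[0,\frac12]$ by Lemma
\ref{lem.reg}. So the boundary term is absorbed by the barrier
$\eta^c((\frac12-y)_+^3+K^C(t-s))$.

We continue with a cell that has a predecessor. Let
$t'=t_j+\lceil1/\eps\rceil$. On $[t_j,t']$, \eqref{2.in} gives
$|\xi(1,t)-T_j|\le1$ and $b\asymp\nu\asymp\nu(t_j)$. By \eqref{2.act} and
\eqref{2.max}, $|\xi-T_j|\le C\eps^{-6}$ there. The function $u=n(\xi-T_j)$
satisfies $\|u(s+1)\|\le\frac15\|u(s)\|+C\nu$, so $\|u(t'-1)\|\le C\nu$. We apply
($*$) to
$$
 n(\alpha+\xi-T_j)\quad\mbox{and}\quad n(\alpha+t-t'-\xi+T_j)
$$
and find that $|\xi-T_j|\le C$ at time $t'$.

Now we use \eqref{2.max} with $s=t'$. The lower bound gives
$\xi\ge T_j-C\eps^{-2}$, and so $\theta\ge\sigma/2$ for $\sigma\ge B$. For
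$-3B\le\sigma\le B$, we use $\theta\ge M$. The upper bound then yields, for
$t\ge t'$,
\begin{gather}
 \xi\le X(t)+C\log K\quad\mbox{if }\sigma\ge K,\label{2.fine}\\
 |\xi-T_j|\le C\eps^{-2}\log K+CB/M\le B/4 .\nonumber
\end{gather}
Since $\eps^{-6}\ll B\sigma^2/K^2$ on $[t_j,t']$, this proves (H1) with factor
$\frac12$, except for the lower bound when $\sigma\le K$. The same is true in the
first cell of the finite chain, by Step 5, (H5), and \eqref{2.max}.

{\em Step 7: An active cell does not freeze.} Let $\sigma\le K$, that is,
$t\ge t_{j+1}$. We claim that
\begin{equation}\label{2.low}
 \bar\theta(t)\ge c|\log\eps| .
\end{equation}
By \eqref{2.evap}, $\bar\xi$ is increasing and $\bar\xi(t_{j+1})\ge T_{j+1}-1$. If
$t\le t_{j+2}=T_{j+1}-K\eps^2$, this gives $\bar\theta\ge\eps^{-4}-1$.

Let $t>t_{j+2}$. We apply \eqref{2.fine} in cell $j+1$ at $y=0$ and time $t_{j+2}$,
and return to the units of cell $j$:
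$$
 T_{j+2}\le\bar\xi(t_{j+2})+C\eps^2\log K .
$$
By \eqref{2.T}, $t\le T_{j+2}+3B\eps^4\le\bar\xi(t_{j+2})+1$. Hence \eqref{2.lag}
implies that
$$
 \bar\theta(t)\ge\bar\xi(t)-\bar\xi(t_{j+2})-1
 \ge c\log\frac{\eps^{-4}-1}{\bar\theta(t)}-1,
$$
and \eqref{2.low} follows.

For fixed $t$, we apply ($*$) to $u=n(\xi-t-2M-1)$ on $[t-1,t]$. The Dirichlet
datum is nonnegative, since $\theta(1,\cdot)\ge M\eps^{-2}$. Furthermore,
$q\le1$, and we can take $\alpha=\bar\theta(t-1)-2M-2$, which is large by
\eqref{2.low}. We conclude that $\theta\ge2M$. This completes the proof of (H1).

{\em Step 8: The remaining conditions.} The first part of (H2) follows from
\eqref{2.act}, \eqref{2.nu}, and \eqref{2.dens}. In epoch $j$, the second part
follows from \eqref{2.next}. For $t\ge t_{j+1}$, we have, in the units of cell
$j+1$,
$$
 \dot\nu_{j+1}\le-2\nu_{j+1}+Ce^{-1/\eps^2}\nu_j,\qquad
 \dot\nu_j\ge-3\eps^2\nu_j .
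$$
Thus $\nu_{j+1}\le Ce^{-1/\eps^2}\nu_j$, and \eqref{2.dens} gives (H2) with factor
$\frac12$.

In the finite chain, $n\le Ce^{-K}$ on $I_0$. As in \eqref{2.ins}, the fluxes at
$x_0$ are negligible. On $I_{-1}$, the functions $n$ and $E$ solve the heat
equation for a time of at most $3K$. This proves (H5) with factor $\frac12$.

To prove (H4), let $t$ lie in epoch $j$ and set $B_t=B(1+\sigma^2/K^2)\ll\sigma$.
On $[0,\frac12]\times[t-1,t]$, the functions
$$
 u=\frac{n}{\nu(t)},\qquad v=\frac{n(\xi-T_j)}{B_t\nu(t)}
$$
are bounded, and $u\ge c$. They solve \eqref{2.cell} with bounded sources, and
$G=-3y/(\sigma-\frac12y^2+B_tv/u)$ is a uniformly Lipschitz function of
$(y,t,u,v)$. The H\"older and Schauder estimates, together with \eqref{2.ins}, give
$|u_y|+|v_y|\le C$ for $y\le\frac14$. Therefore,
$$
 |Z|+m|\Theta|\le C+CH\eps^2\sigma^{-2}B_t\le C\eps^{-1/4}.
$$
So \eqref{2.core} holds in $I_j$ for $x\le2\eps^{3/4}$. Before time $t_j$, it holds
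there by Step 4 or by \eqref{2.init}. Lemma \ref{lem.core} now applies at every
$x^*\le x_{j+1}$ and gives $\GG\le\omega/2$.

It remains to find $L_0$. In the inactive cells, we use (H4). In an active cell,
Lemma \ref{lem.reg} gives $|n_y|+|E_y|\le K^C\nu_{j-1}$, where $\nu_{-1}=1$ in the
finite chain. At both ends of the cell, $n\ge c(\eps)\nu_{j-1}$ by \eqref{2.tr} and
\eqref{2.dens}. Since $|G|\le1$, the Harnack inequality extends this bound to the
whole cell; for the first cell, we also use \eqref{2.init}. On $I_{-1}$, the bound
follows from the heat equation. Proposition \ref{prop.sharp} is proved.

\section{Finite-time breakdown of solutions}\label{sec.proof}

We prove Theorem \ref{thm} in Steps 1--5 and Corollary \ref{coro} in Step 6. We fix
$\eps$ such that Proposition \ref{prop.sharp} and Lemma \ref{lem.core} hold and
$2\eta\le\eps^{2N}$. From now on, constants may depend on $\eps$ and on the
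parameters in the theorem.

{\em Step 1: Choice of the data.} Let $\delta>0$ be small. We measure $x$ in units
of $\delta$, $t$ in units of $\delta^2$, $\theta$ and $V$ in units of $1/(2K)$, and
$n$ in units of $n_D$. The domain becomes $(0,\ell/\delta)$, and the relaxation
term becomes $\rho(2Kn-E)$ with $\rho=\delta^2/\tau$. Set
$\gamma=2K\delta^2n_D/\lambda^2$.

Take the potential $V^0$ of the finite chain. In each {\em layer}
$|x-x_j|<\delta\eps^j$, we join its two polynomial pieces by a convex combination,
using a fixed smooth cut-off function of $(x-x_j)/(\delta\eps^j)$. The resulting
potential $V^\delta$ satisfies $|V^\delta|\le Cx^2$ and
$|V^\delta_{xx}|\le C\delta^{-2}$. With $\mu$ from \eqref{2.init}, we define
$$
 \theta_0=2K,\qquad n_0=e^{\mu+V^\delta/(2K)},\qquad
 D=n_D\big(n_0-\gamma^{-1}V^\delta_{xx}\big).
$$
These data have the regularity stated in the theorem. The Poisson equation gives
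$V=V^\delta+\varphi$, where
\begin{equation}\label{3.phi}
 \varphi_x=\gamma\int_0^x(n-n_0)dx',\qquad \varphi_{xt}=\gamma J .
\end{equation}
The value $V_D$ only fixes an additive constant. We extend the solution to $t<0$
by its initial data.

{\em Step 2: The bootstrap conditions.} Set $\mu=\log n-V^\delta/\theta$ and
$\hat n=\exp(\mu+V^0/\theta)$. Outside the layers, $\hat n=n$. We define the
switching times by \eqref{2.times} and put $Z=n_x/n-V^\delta_x/\theta$. We impose
(H1)--(H3) and (H5) on $(\hat n,\theta)$, and (H4) outside the layers. With
$L=4L_0$, we add the condition
\begin{itemize}
\item[(H6)] $x(|Z|+|\Theta|)\le L$ everywhere, with $x$ replaced by one on
$I_{-1}$.
\end{itemize}

\begin{proposition}\label{prop.delta}
Let $\delta$ be sufficiently small. If the strong solution exists on $[0,t^*]$ and
satisfies {\rm(H1)--(H6)} for $t<t^*$, then it satisfies them with factor
$\frac34$ at $t=t^*$.
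\end{proposition}

We prove this in the next two steps. Suppose that it fails along a sequence
$\delta\to0$. Let $t^*$ lie in epoch $j$, and let the violation occur at a point
$x^*$ in the closure of $I_k$. All these quantities depend on $\delta$.

{\em Step 3: Compactness.} In an active cell $I_i$, we have $\theta\asymp x^2$ and
$\hat n\le(2\eta)^i$. In the inactive cells, $|\mu_x|+|\Theta|\le C_0\omega/x$
outside the layers, with an absolute constant $C_0$. Across each layer, $\mu$ and
$\log\theta$ change by $O(\delta)$, due to (H6). Consequently, in epoch $j$ and for
$x\le x'\le x_0$,
\begin{equation}\label{3.b}
 \frac{n(x)}{n(x')}+\frac{\theta(x)}{\theta(x')}\le C\Big(\frac{x'}x\Big)^{1/8},
 \qquad \theta(x)\ge c\,\eps^{2j}\Big(\frac x{\eps^j}\Big)^{1/8}
 \ \mbox{ if }x\le\eps^j .
\end{equation}
With $\bar n=\max\{1,(\eps^j/x)^{1/8}\}$, it follows that on $(0,x_0)$,
\begin{equation}\label{3.b2}
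 n+n_0\le C\bar n,\quad |\varphi_x|\le C\gamma x\bar n,\quad
 |V^\delta|+x^2\bar n\le C\theta .
\end{equation}
On $I_{-1}$, the second identity in \eqref{3.phi} and $t\le3K$ give
$|\varphi_x|\le C\gamma$.

Along a subsequence, one of the following cases occurs.
\begin{itemize}
\item[(a)] $k-j$ is bounded from above and $x^*$ is bounded. If $k$ is bounded, we
do not rescale. If $k\to\infty$, we measure $x$ in units of $\eps^k$ and $t-t^*$,
$\theta$, $V$ in units of $\eps^{2k}$. We divide $n$ by $n(x^*,t^*)$ and relabel
the cells.
\item[(b)] $k-j\to\infty$. We rescale in the same way, except that $\theta$ and $V$
are divided by $\theta(x^*,t^*)$. By \eqref{3.b}, $V^\delta\to0$ locally
uniformly.
\item[(c)] $x^*\to\infty$. We translate $x^*$ to the origin.
\end{itemize}
On compact sets away from the accumulation point of the cells, $\varphi_x$,
$\varphi_{xt}$, and the relaxation term tend to zero, by \eqref{3.b2}. The averages
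of $n$ and $E$ against a cut-off function supported away from the layers have
bounded logarithmic time derivatives. Together with (H6), this shows that $n$,
$1/n$, $\theta$, and $1/\theta$ are locally bounded. Let $W$ be defined by
\eqref{1.W} with $V^\delta$ in place of $V$. Then $W$ and $W_x$ are locally
bounded, too.

The balance laws for $n$ and $\frac32E-nV^\delta$ take the form
\begin{equation}\label{3.sym}
 \mathcal A_0W_t=\mathbf F_x+r,\qquad
 \mathbf F=\big(J,\tfrac32S-V^\delta J\big)=\mathcal A_aW_x+\varphi_x\mathbf p,
\end{equation}
where
$$
 \mathcal A_a=n\theta^a\begin{pmatrix}1&e_a\\
 e_a&e_a^2+(\frac32+a)\theta^2\end{pmatrix},\qquad
 e_a=\big(\tfrac32+a\big)\theta-V^\delta .
$$
At present $a=0$; we keep the parameter for Step 6. The vector $\mathbf p$ is a
smooth function of $(W,V^\delta)$, and $r$ contains $-J\varphi_x$ and the
relaxation term. The matrices are symmetric and locally uniformly positive
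definite. The point is that no derivative of $V^\delta$ appears.

Let $\chi$ be a space-time cut-off function. We test \eqref{3.sym} with
$\chi^2W_t$ and integrate by parts in time. The symmetry of $\mathcal A_a$ and the
bound for $W_x$ show that $Y=W_t$ is bounded in $L^2_{\rm loc}$. Next, we
differentiate \eqref{3.sym} in time and test with $\chi^2Y$; difference quotients
justify this for fixed $\delta$. We obtain
$$
 \frac{d}{dt}\int\chi^2\mathcal A_0Y\cdot Y\,dx+c\int\chi^2|Y_x|^2dx
 \le C\int\chi^2|Y|^3dx+C\big(1+\|Y\|_2^2\big),
$$
where $\|\cdot\|_2$ is the $L^2$ norm over a bounded interval containing the
support of $\chi$. In one dimension,
$$
 C\int\chi^2|Y|^3dx\le C\|\chi Y\|_\infty\|\chi Y\|_2\|Y\|_2
 \le\frac c4\|(\chi Y)_x\|_2^2+C\|Y\|_2^2\|\chi Y\|_2^2 .
$$
By Gronwall's lemma, $Y$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. At
the contact, the boundary terms vanish because $Y=0$. If the support of $\chi$
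meets the initial time, we start the integration there and use that $Y(\cdot,0)$
is uniformly bounded.

Thus $\mathbf F_x$ is locally bounded in $L^\infty_tL^2_x$ and $\mathbf F_t$ in
$L^2_tL^2_x$. Both $W$ and $\mathbf F$ are uniformly H\"older continuous, and a
subsequence converges locally uniformly up to the final time.

{\em Step 4: The limit $\delta\to0$.} By \eqref{3.b} and \eqref{3.b2}, the rescaled
densities $n$ and $E$ are bounded by $Cx^{-1/4}$ near $x=0$. The term $r$ is
bounded there by $C\delta^2x^{-1/4}$. Hence we can pass to the limit in the
integrated balance laws and obtain \eqref{2.bal}. The functions $\hat n$ and
$\theta$ converge uniformly on each closed cell, and $Z$ and $\Theta$ converge
uniformly outside the layers.

Inside a layer, both components of $\mathbf F$ are constant up to $o(1)$. With
$z=(V^\delta-V^0_-)/\theta\ge-o(1)$, we infer that
$$
 Z=e^{-z}Z_-+o(1),\qquad \Theta=e^{-z}\big(\Theta_-+\tfrac23zZ_-\big)+o(1),
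$$
where $Z_-$ and $\Theta_-$ are the left traces of the limit. Therefore,
\begin{equation}\label{3.layer}
 |Z|+|\Theta|\le2(|Z_-|+|\Theta_-|)+o(1)\quad\mbox{in the layer}.
\end{equation}

In case (a), the limit is a sharp solution for the finite or the infinite chain. By
\eqref{2.T}, the rescaled switching times converge along a diagonal subsequence,
and they satisfy \eqref{2.times}. The limit fulfills (H1)--(H5) before the final
time. Proposition \ref{prop.sharp} gives these conditions with factor $\frac12$ at
the final time, and \eqref{3.layer} gives (H6) with factor $\frac12+o(1)$. This
contradicts the assumed violation.

In case (b), only (H4) or (H6) can be violated. The limit has zero potential and
satisfies $\GG\le\omega$ on $(0,\infty)\times(-\infty,0]$. Lemma \ref{lem.core}
with $\iota=0$ and \eqref{3.layer} give a contradiction.

In case (c), the limit $(n,E)$ is a bounded solution to the heat equation on a line
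or half-line with constant data. It is constant, which is again a contradiction.
Proposition \ref{prop.delta} is proved.

{\em Step 5: Breakdown, rates, and stability.} Fix a small $\delta$; constants may
now depend on it. Strong solutions are continuous in time with values in $C^1$. By
Proposition \ref{prop.delta} and continuity, (H1)--(H6) hold with factor $\frac34$
as long as the solution exists and only finitely many switching times have passed.

We estimate the solution near $x=0$ in epoch $j$, using the units of cell $j$. With
$G=V_x/\theta$, the equations can be written as
\begin{gather*}
 n_t=(n_x-Gn)_x,\qquad E_t=\big(E_x-\tfrac53GE\big)_x+dE,\\
 d=\frac23\Big(\frac{V_{xx}}\theta+G^2\Big)
 +\rho\Big(\frac{2K}\theta-\eps^{2j}\Big).
\end{gather*}
By \eqref{3.b} and \eqref{3.b2}, $|G|\le C$ and $|d|\le Cx^{-1/4}$, uniformly in
$j$. Moreover, $n+E\le C\nu_jx^{-1/4}$, and $n\asymp E\asymp\nu_j$ in $I_j$, on time
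intervals of unit length. After even reflection, the local boundedness theorem and
the Harnack inequality \cite{ArSe67} give
$$
 n\asymp E\asymp\nu_j\quad\mbox{on }(0,x_{j+1}).
$$
Thus $(n,E)$ stays in a compact subset of $(0,\infty)^2$ during finitely many
epochs, and the solution exists throughout all of them.

By \eqref{2.times} and \eqref{2.T}, the times $t_j$ increase to a finite limit
$T^*$, and $T^*-t\asymp\eps^{2j}$ in epoch $j$. We have shown that
$\theta\asymp\eps^{2j}$ and $n\le C(2\eta)^j$ on $(0,x_{j+1})$. In the active cells
$I_i$, we have $\theta\asymp\eps^{2i}$ and $n\le C(2\eta)^i$. Together with (H5),
this is \eqref{1.rate}. In particular, $T^*$ is the maximal existence time.

Finally, suppose that the stability statement fails for arbitrarily small $\delta$.
For each such $\delta$, there are then perturbed data, as close to $(n_0,\theta_0)$
as we wish, for which the bootstrap conditions fail at some time. (We keep the
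unperturbed values for $t<0$.) By continuous dependence, we can arrange that
(H1)--(H6) hold on $[0,K/2]$ and that $W$, $\mathbf F$, and $\varphi_x$ differ
there by at most $\delta^3$ from their unperturbed values. The first violation then
occurs after time $K/2$, and the limit $\delta\to0$ on $[0,K/2]$ is unchanged.
Steps 3 and 4 apply and give a contradiction. This finishes the proof of Theorem
\ref{thm}.

{\em Step 6: Degenerate transport coefficients.} Let $a=\frac12-\beta>0$ and
$\zeta=2/(1+a)$. Without relaxation and Poisson coupling, \eqref{1.eq} is invariant
when $x$ is multiplied by $l$ and $t$, $\theta$, $V$ are multiplied by $l^\zeta$.
Accordingly, we replace $\eps^{2j}$ by $\eps^{\zeta j}$ in the heights $h_j$, in
\eqref{2.times}, and in the units of cell $j$. We define $V^0$ so that it is still
$-\frac32y^2+\mbox{const.}$ in these units. In Step 1, the time unit becomes
$\delta^2(2K)^a$, so $\rho$ and $\gamma$ remain of order $\delta^2$. Now
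$|V^\delta_{xx}|\le C_\delta x^{\zeta-2}$. Hence $D\in L^p$ and $n_0\in W^{2,p}$ if
$(2-\zeta)p<1$, which holds for small $a$.

We claim that Proposition \ref{prop.delta} holds when both $\delta$ and $a$ are
small. To see this, we repeat Steps 3 and 4 along a sequence $(\delta,a)\to0$.
Estimates \eqref{3.b} and \eqref{3.b2} hold with $\eps^{\zeta j}$ and $x^\zeta$ in
place of $\eps^{2j}$ and $x^2$. In case (b), we use the time unit
$\eps^{2k}/\theta(x^*,t^*)^a$. Since $\zeta<2$ and $x^2\le C\theta^{1+a}$, the
Poisson and relaxation terms still vanish in the limit. The energy estimates use
only the form \eqref{3.sym}, which is valid for all $a$. Finally,
$\mathcal A_a\to\mathcal A_0$ and $\zeta\to2$, so the limit problems are those of
Section \ref{sec.sharp}. This proves the claim.

If a strong solution existed on $[0,\infty)$, it would satisfy (H1)--(H6) in every
epoch. The times $t_j$ would stay bounded, while
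$\theta(x_{j+1},t_{j+1})\le2K\eps^{\zeta j}\to0$. This contradicts the continuity
and positivity of $\theta$, and Corollary \ref{coro} follows.

\begin{thebibliography}{99}

\bibitem{ArSe67} D.~G.~Aronson and J.~Serrin. Local behavior of solutions of
quasilinear parabolic equations. {\em Arch. Ration. Mech. Anal.} 25 (1967),
81--122.

\bibitem{BeDe96} N.~Ben Abdallah and P.~Degond. On a hierarchy of macroscopic
models for semiconductors. {\em J. Math. Phys.} 37 (1996), 3306--3333.

\bibitem{CKRSD92} D.~Chen, E.~Kan, U.~Ravaioli, C.-W.~Shu, and R.~Dutton. An
improved energy transport model including nonparabolicity and non-Maxwellian
distribution effects. {\em IEEE Electron Device Lett.} 13 (1992), 26--28.

\bibitem{ChHs03} L.~Chen and L.~Hsiao. The solution of Lyumkis energy transport
model in semiconductor science. {\em Math. Meth. Appl. Sci.} 26 (2003),
1421--1433.

\bibitem{CHL04} L.~Chen, L.~Hsiao, and Y.~Li. Global existence and asymptotic
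behavior to the solutions of 1-D Lyumkis energy transport model for
semiconductors. {\em Quart. Appl. Math.} 62 (2004), 337--358.

\bibitem{DGJ97} P.~Degond, S.~G\'enieys, and A.~J\"ungel. A system of parabolic
equations in nonequilibrium thermodynamics including thermal and electrical
effects. {\em J. Math. Pures Appl.} 76 (1997), 991--1015.

\bibitem{FJSZ20} G.~Favre, A.~J\"ungel, C.~Schmeiser, and N.~Zamponi. Existence
analysis of a degenerate diffusion system for heat-conducting fluids.
arXiv:2008.05213.

\bibitem{GaGr86} H.~Gajewski and K.~Gr\"oger. On the basic equations for carrier
transport in semiconductors. {\em J. Math. Anal. Appl.} 113 (1986), 12--35.

\bibitem{Jue09} A.~J\"ungel. {\em Transport Equations for Semiconductors}. Lect.
Notes Phys. 773. Springer, Berlin, 2009.

\bibitem{JPR13} A.~J\"ungel, R.~Pinnau, and E.~R\"ohrig. Existence analysis for a
simplified transient energy-transport model for semiconductors. {\em Math. Meth.
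Appl. Sci.} 36 (2013), 1701--1712.

\bibitem{Kni25} M.~Kniely. Exponential equilibration of an
electro-energy-reaction-diffusion system arising from a two-level semiconductor
model. arXiv:2504.03534.

\bibitem{LSU68} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva.
{\em Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc.,
Providence, 1968.

\bibitem{Lie96} G.~M.~Lieberman. {\em Second Order Parabolic Differential
Equations}. World Scientific, Singapore, 1996.

\bibitem{LPSV92} E.~Lyumkis, B.~Polsky, A.~Shur, and P.~Visocky. Transient
semiconductor device simulation including energy balance equation. {\em COMPEL} 11
(1992), 311--325.

\bibitem{ShBo97} A.~Shakouri and J.~E.~Bowers. Heterostructure integrated
thermionic coolers. {\em Appl. Phys. Lett.} 71 (1997), 1234--1236.

\bibitem{Sim97} L.~Simon. Schauder estimates by scaling. {\em Calc. Var. Partial
Differ. Eqs.} 5 (1997), 391--407.

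\bibitem{StJo95} J.~Star\'a and O.~John. Some (new) counterexamples of parabolic
systems. {\em Comment. Math. Univ. Carolin.} 36 (1995), 503--510.

\bibitem{Tao16} T.~Tao. Finite time blowup for an averaged three-dimensional
Navier--Stokes equation. {\em J. Amer. Math. Soc.} 29 (2016), 601--674.

\bibitem{YBYNH19} A.~Yangui, M.~Bescond, T.~Yan, N.~Nagai, and K.~Hirakawa.
Evaporative electron cooling in asymmetric double barrier semiconductor
heterostructures. {\em Nature Commun.} 10 (2019), 4504.

\bibitem{ZaJu15} N.~Zamponi and A.~J\"ungel. Global existence analysis for
degenerate energy-transport models for semiconductors. {\em J. Differ. Eqs.} 258
(2015), 2339--2363. arXiv:1310.3377.

\end{thebibliography}

\end{document}
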